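# The generalized bi-Schrödinger flow: well-posedness for all Kähler targets and large-data global regularity in dimensions at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the generalized bi-Schrödinger flow from any closed Riemannian manifold, or from $\mathbb R^m$, into any compact Kähler manifold is locally well-posed in the smooth class. On the circle and on $\mathbb R^m$, $m\le3$, a solution continues as long as $\|du\|_{L^4}$ stays bounded. Under natural sign conditions this gives global smooth solutions for arbitrarily large data, without symmetry or integrability. Examples are the bi-Schrödinger flow of closed curves in every compact Kähler manifold, and $u_t=u\times\Delta^2u$ on $\mathbb R^3$.

## 1. Introduction

Let $M$ be a closed Riemannian $m$-manifold or $\mathbb R^m$, and let $(N,J)$ be a compact Kähler manifold. For $u:M\to N$ with tension field $\tau$, set
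$$E(u)=\int_M \tfrac12|\tau|^2+\tfrac\alpha2|du|^2+W(du).$$
Here $\alpha\in\mathbb R$, and $W(du)$ is a sum of complete contractions of $du^{\otimes4}$ with the metric of $M$ and smooth tensors on $N$. Let $G(u)$ be the $L^2$-gradient of $E$. We study
$$u_t=JG(u).\tag{1}$$
The *generalized bi-Schrödinger flow* of Ding and Wang [DW], after a rescaling of time, is the case
$$W=\gamma\sum_{i,k}\langle R(u_i,Ju_i)Ju_k,u_k\rangle .\tag{2}$$

Embed $N$ isometrically in $\mathbb R^d$. If $M=\mathbb R^m$, translate so that the value at infinity is $0\in N$. Let $\mathcal C$ be the space of $N$-valued maps in $\bigcap_kH^k(M;\mathbb R^d)$. A solution means a smooth curve in $\mathcal C$ satisfying (1). Solutions conserve $E$.

### Previous results

On the circle $\mathbb T$, Onodera proved local existence [O2] and uniqueness [O3] for targets with $\nabla R=0$. He judged it unlikely that this hypothesis could be relaxed [O3, §1.2]. For the spin-chain model of Lakshmanan, Porsezian and Daniel [LPD],
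$$u_t=u\times\big(a_1u_{xxxx}+u_{xx}+a_2(|u_x|^2u_x)_x\big),\qquad u\in S^2,\tag{3}$$
he proved global regularity on $\mathbb T$ in the integrable case $a_2/a_1=5/2$ [O1]. Local results for related one-dimensional equations and systems include [S, CO, O4]. I know of no earlier well-posedness theorem for (1) with $m\ge2$ and a curved target, and no large-data global regularity theorem on $\mathbb T$ in a non-integrable case.

For the second-order Schrödinger map flow, global regularity in one dimension for all compact Kähler targets was Ding's conjecture. It was settled by Rodnianski, Rubinstein and Staffilani [RRS] and by Wang and Zhou [WZ].

### New results

**Theorem A.** For all $M,N,\alpha,W$ as above and every $u_0\in\mathcal C$, equation (1) has a unique maximal solution with $u(0)=u_0$, defined on an open interval. It depends continuously on $u_0$.

**Theorem B.** Let $M=\mathbb T$, or $M=\mathbb R^m$ with $m\le3$. If a solution has finite maximal time $T$, then $\sup_{0\le t<T}\|du(t)\|_{L^4}=\infty$.

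**Theorem C.** Let $M$ be as in Theorem B. Every solution is global in each of the following cases.

1. $W\ge c|du|^4$ for some $c>0$.
2. $m=1$, $W=0$ and $\alpha\ge0$, with $N$ arbitrary.
3. $m\in\{2,3\}$, $W\ge0$, $\alpha\ge0$, and $N$ has nonpositive sectional curvature.
4. $m=1$, $\nabla R=0$, and $W$ is given by (2) with $\gamma=-1/8$.

Case 2 is the fourth-order analogue of Ding's conjecture. For (2), case 1 includes all Hermitian symmetric spaces of compact type when $\gamma>0$, and all compact quotients of those of noncompact type when $\gamma<0$. For maps into $S^2$ we have $|\Delta u|^2=|\tau|^2+|du|^4$. So case 1 also covers (3) whenever $a_2/a_1<2$, and $u_t=u\times\Delta^2u$ on $\mathbb T,\mathbb R,\mathbb R^2,\mathbb R^3$.

The papers [O2, O3] also allow finite regularity and certain non-Hamiltonian coefficients, which we do not treat. We do not decide whether blow-up occurs outside the cases of Theorem C.

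### Method

Let $H$ be the Hessian of $E$. The velocity $X=u_t$ solves $\nabla_tX=JHX$. The derivative of $\langle HX,X\rangle$ therefore contains only the variation of $H$, and loses no derivatives. This identity and its higher versions prove Theorem A. Energies built from time derivatives were used for NLS in [PTV].

For Theorem B we estimate the variation of $H$ in space-time, on intervals determined by the size of the $H^6$ norm. Frequency-dependent time intervals are used as in [BGT]. On $\mathbb T$ we combine a holonomy-corrected frame, as in [RRS], with Zygmund's $L^4$ argument and a normal form in the sense of Shatah. On $\mathbb R^m$ we use the smoothing and maximal-function method of [KPV], in the directional form of [IK].

Replacing $J$ by $-J$ reverses time, so we only consider $t\ge0$.

## 2. Preliminaries

Write $\nabla^ku=\nabla^{k-1}du$ and $\Delta=\operatorname{tr}\nabla^2$. Ordinary derivatives are denoted by $\partial$. A *monomial* is a contraction
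$$p=c*\nabla^{k_1}u*\dots*\nabla^{k_r}u,\qquad k_i\ge1,$$
where $c$ is a smooth tensor evaluated at $(x,u(x))$. On $\mathbb T$ and $\mathbb R^m$, $c$ has no explicit dependence on $x$. The *degree* of $p$ is $r$, its *weight* is $\operatorname{wt}p=\sum k_i$, and its *order* is $\max k_i$.

For a variation with $Y=\partial_su$,
$$\nabla_sdu=\nabla Y,\qquad[\nabla_s,\nabla]=R(Y,du),\qquad\nabla_s\tau=\Delta Y+\sum_iR(Y,u_i)u_i.\tag{4}$$
Hence $G$ equals $\Delta\tau-\alpha\tau$ plus monomials of weight 4 and degree at least 3. The Hessian $H_uY=\nabla_sG$ has the form
$$H_uY=\Delta^2Y-\alpha\Delta Y+\sum p*\nabla^jY,\qquad\deg p\ge2,\quad\operatorname{wt}p=4-j.\tag{5}$$
It is symmetric because the connection is torsion-free. Put $B_u(Y,Z)=\int\langle H_uY,Z\rangle$. Differentiating $E$ twice along $\exp_u(sY)$ and polarizing gives
$$B_u(Y,Z)=\int\langle\Delta Y,\Delta Z\rangle+\alpha\langle\nabla Y,\nabla Z\rangle+\sum p*\nabla^{j_1}Y*\nabla^{j_2}Z,\tag{6}$$
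where each $p$ has degree at least 2, order at most 2, and weight $4-j_1-j_2$.

Along any path with velocity $X$, (4) and (6) give
$$\frac d{dt}B_u(Y,Y)=2B_u(Y,\nabla_tY)+\mathcal T_u(X,Y,Y),\tag{7}$$
$$\mathcal T_u(X,Y,Y)=\sum\int p*\nabla^{j_1}X*\nabla^{j_2}Y*\nabla^{j_3}Y.\tag{8}$$
In (8), each $j_i\le2$, and $p$ has degree at least 1, order at most 2, and weight at most $4-|j|$. Here $|j|=j_1+j_2+j_3\le3$.

We use Hamilton's inequalities [H, §12]: for $0<j\le k$,
$$\|\nabla^jV\|_{2k/j}\lesssim\|V\|_\infty^{1-j/k}\|\nabla^kV\|_2^{j/k},\qquad\|\nabla^jV\|_2\lesssim\|V\|_2^{1-j/k}\|\nabla^kV\|_2^{j/k}.\tag{9}$$
Their proofs use only integration by parts and Hölder's inequality. They therefore hold for $u^*TN$-valued tensors, with constants independent of $u$. The same is true of the Sobolev inequalities, by Kato's inequality.

**Lemma 1.** There are holomorphic charts $\phi_y$, mapping a ball of fixed radius about $y\in N$ into $T_yN$ and depending smoothly on $y$, such that $\phi_y=0$, $d\phi_y=\mathrm{id}$ and $\nabla d\phi_y=0$ at $y$.

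*Proof.* Take a finite holomorphic atlas $\psi_k$ with a subordinate partition of unity $\chi_k$, and set
$$\varphi_y=\sum_k\chi_k(y)\,(d\psi_k|_y)^{-1}\big(\psi_k-\psi_k(y)\big).$$
Since $\nabla J=0$, the form $b_y=\nabla d\varphi_y|_y$ is complex bilinear. Take $\phi_y=\varphi_y-\frac12b_y(\varphi_y,\varphi_y)$. ∎

Fix a time-independent map $u_*$. For $u$ uniformly close to $u_*$, let $z=\phi_{u_*}(u)$, a section of $u_*^*TN$. Because the charts are holomorphic, (1) becomes semilinear:
$$z_t=J\Delta^2z+f(x,z,\nabla z,\nabla^2z,\nabla^3z).\tag{10}$$
Here $J$ and $\Delta$ belong to the fixed bundle $u_*^*TN$.

## 3. Proof of Theorem A

Let $\Theta(u)=\|u\|_2+\sum_{k=1}^4\|\nabla^ku\|_{L^2\cap L^\infty}$.

**Lemma 2.** Let $s\ge6$, and let $p$ have degree at least 2 and order at most $s$. Then
$$\int|p|\le C(\Theta)(1+\|\nabla^su\|_2)^\theta,$$
with $\theta=2$ if $\operatorname{wt}p\le2s+4$, and with some $\theta<2$ if $\operatorname{wt}p-\deg p\le2s-3$.

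*Proof.* Let $r\in\{1,4\}$, and apply (9) to $V=\nabla^ru$. A factor with $k_i>r$ has $L^q$ norm at most $C(\Theta)\|\nabla^su\|_2^{(k_i-r)/(s-r)}$ for $2\le q\le2(s-r)/(k_i-r)$. The other factors are bounded in $L^2\cap L^\infty$. Hölder's inequality gives the estimate with $\theta=\sum(k_i-r)_+/(s-r)$, provided this number is at most 2.

For the second claim take $r=1$. For the first take $r=4$. Then $\theta\le2$ is clear if at most two $k_i$ exceed 4. Otherwise $\sum(k_i-4)_+\le2s+4-12=2(s-4)$. ∎

**A priori estimates.** For $0\le\varepsilon\le1$ put $J_\varepsilon=J-\varepsilon$, and consider
$$X:=u_t=J_\varepsilon G(u).\tag{11}$$
Then $\nabla_tX=J_\varepsilon HX$. Let $Y_k=\nabla_t^kX$ and $s=4k+6$. By (11), $Y_k$ is a sum of monomials of positive degree and weight at most $4k+4$. Moreover,
$$\nabla_tY_k=J_\varepsilon HY_k+Z_k,\qquad Z_k=J_\varepsilon[\nabla_t^k,H]X.$$
By (4) and (5), $Z_k$ involves at most four spatial derivatives of $u,Y_0,\dots,Y_{k-1}$. Thus it has order at most $4k+4$ and weight at most $4k+8$. By (7),
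$$\frac d{dt}B(Y_k,Y_k)=-2\varepsilon\|HY_k\|_2^2+2B(Y_k,Z_k)+\mathcal T(X,Y_k,Y_k).$$
The last two terms are integrals of monomials of order at most $s$ and weight at most $2s+4$. By Lemma 2 they are at most $C(\Theta)(1+\|\nabla^su\|_2^2)$.

The leading term of $Y_k$ is $J_\varepsilon^{k+1}\Delta^{2k+1}\tau$. Inserting this in (6), integrating by parts and commuting derivatives gives
$$B(Y_k,Y_k)=(1+\varepsilon^2)^{k+1}\|\nabla^su\|_2^2+\sum\int p,\tag{12}$$
where each $p$ satisfies the second hypothesis of Lemma 2. Gronwall's inequality now yields:

> (∗) On a bounded time interval, a bound for $\Theta$ gives bounds for all Sobolev norms of $u$ and of its time derivatives, in terms of Sobolev norms of $u_0$ and uniformly in $\varepsilon$.

**Existence.** For $\varepsilon>0$, write (11) in the form (10), with $u_*=u_0$ and principal part $J_\varepsilon\Delta^2$. The semigroup $e^{tJ_\varepsilon\Delta^2}$ gains three derivatives at the integrable cost $C(\varepsilon t)^{-3/4}$. The usual contraction argument gives a local solution in $\mathcal C$.

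By (∗), this solution continues while $\Theta$ is bounded. As long as $t\le1$ and $\Theta\le\Theta(u_0)+1$, (∗) also bounds the Lipschitz constant of $t\mapsto\Theta(u(t))$, uniformly in $\varepsilon$. So the solutions exist, with uniform bounds, on a common interval. A subsequence converges locally smoothly to a solution of (1) as $\varepsilon\to0$. Applying (∗) with $\varepsilon=0$ shows that *solutions of (1) continue while $\Theta$ is bounded*.

**Uniqueness and continuity.** Let $u,v$ be uniformly close solutions, and write $v=\exp_uY$ and $u_\theta=\exp_u(\theta Y)$. The expression $\partial_tu_\theta-JG(u_\theta)$ vanishes at $\theta=0$ and $\theta=1$. Taylor's formula in $\theta$ gives
$$\nabla_tY=JH_uY+Q,$$
where $Q$ is at least quadratic in $Y$ and its spatial derivatives. For some fixed $k$,
$$\|Q\|_{H^2}\lesssim\|Y\|_{H^k}^2\lesssim\|Y\|_2\|Y\|_{H^{2k}}\lesssim\|Y\|_2,$$
with constants depending on Sobolev norms of $u$ and $v$.

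For large $C_0$, the quantity $B_u(Y,Y)+C_0\|Y\|_2^2$ is equivalent to $\|Y\|_{H^2}^2$. By (6)–(8), its derivative is $O(\|Y\|_{H^2}^2)$. Hence $\|Y(t)\|_{H^2}\lesssim\|Y(0)\|_{H^2}$, which proves uniqueness.

Finally, let $v(0)$ be close to $u(0)$ in $\mathcal C$, and fix a compact interval of existence of $u$. As long as $v$ stays uniformly close to $u$ and $\Theta(v)\le\sup\Theta(u)+1$, the last estimate, (∗) and interpolation show that $v-u$ is small in each $H^k$. Both conditions therefore persist on the whole interval. ∎

## 4. Reduction of Theorems B and C

From now on $M=\mathbb T$, or $M=\mathbb R^m$ with $m\le3$. Let $u$ be a solution on $[0,T)$ with $T<\infty$, and put $e(t)=\|du\|_2^2$.

**Lemma 3.** If $\|du\|_4^4\lesssim1+e$ on $[0,T)$, then $\|u\|_{H^2}$ is bounded on $[0,T)$.

*Proof.* Conservation of $E$ gives $\|\tau\|_2^2\lesssim1+e$. Since $\sum\partial_i^2u=\tau+O(|du|^2)$, also $\|\partial^2u\|_2^2\lesssim1+e$. Together with $e\le\|u\|_2\|\partial^2u\|_2$, this gives $e\lesssim1+\|u\|_2^2$.

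Let $V(y)=Jy^\top$, where $y^\top$ is the projection of $y\in N\subset\mathbb R^d$ to $T_yN$. By (4),
$$\frac d{dt}\|u\|_2^2=-2\,dE(u)[V(u)]\lesssim\|\tau\|_2^2+\|du\|_4^4+e\lesssim1+\|u\|_2^2.$$
Gronwall's inequality finishes the proof. ∎

Assume now that $\sup_{[0,T)}\|u\|_{H^2}<\infty$. Constants may depend on this bound. Suppose that, at a given time,
$$\|\nabla^6u\|_2\le K^4,\qquad K\ge1.\tag{13}$$
Use (9), $H^1\subset L^6$, and $\|f\|_\infty^2\lesssim\|f\|_6\|f\|_{W^{1,6}}$. They give
$$\|\nabla^ku\|_2\lesssim K^{(k-2)_+}\quad(1\le k\le6),\qquad\|\nabla^ku\|_\infty\lesssim K^{k-1/2}\quad(1\le k\le4).\tag{14}$$
Set $X=u_t$ and $F=B_u(X,X)$. Then
$$F'=\mathcal T_u(X,X,X),\qquad F=\|\nabla^6u\|_2^2+O(K^{15/2}).\tag{15}$$
The first identity is (7). For the second, the error monomials in (12) have order at most 6. They have either degree 2 and weight at most 10, or degree at least 3 and weight at most 12. Put the two highest factors in $L^2$ and the others in $L^\infty$, and apply (14).

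The main estimate is the following.

**Proposition 4.** There are numbers $\ell_K>0$, tending to zero as $K\to\infty$, with this property. If $K$ is large and (13) holds on an interval $I=[t_1,t_2]$ of length at most $\ell_K$, then
$$|F(t_2)-F(t_1)|\lesssim\ell_KK^8.$$

*Proof of Theorem B.* Assume the hypothesis of Lemma 3, which holds in particular if $\|du\|_4$ is bounded. Suppose $\|\nabla^6u\|_2$ is unbounded on $[0,T)$. For large $K$, choose an interval $I_K$ on which it rises from $K^4/2$ to $K^4$ without exceeding $K^4$. These intervals approach $T$, so $|I_K|\to0$. Subdividing $I_K$ and using (15) and Proposition 4 gives
$$K^8\lesssim(|I_K|+\ell_K)K^8,$$
a contradiction. Thus $\|\nabla^6u\|_2$ is bounded. By (14), $\Theta$ is bounded and the solution continues. ∎

*Proof of Theorem C.* By the preceding proof, it suffices to check the hypothesis of Lemma 3. In case 1 it follows from conservation of $E$.

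In case 3, $\|\tau\|_2$ is bounded, and the Bochner formula gives $\|\nabla du\|_2\le\|\tau\|_2$. The Gagliardo–Nirenberg inequality yields $\|du\|_4^4\lesssim e^{(4-m)/2}\lesssim1+e$.

When $m=1$ we have $\|u_x\|_\infty^2\lesssim e+e^{1/2}\|\tau\|_2$. With conservation of $E$, a bound for $e$ therefore bounds $\|\tau\|_2$ and $\|u_x\|_4$. In case 2, $\|\tau\|_2$ is bounded and
$$e'=-2\int\langle\tau,JR(\tau,u_x)u_x\rangle\lesssim\|u_x\|_\infty^2\lesssim1+e.$$
In case 4, the formula for the flow in [O2] reads
$$u_t=J\nabla_x^2\tau-\alpha J\tau+\tfrac32R(Ju_x,u_x)\tau.$$
Hence $e'=-2\int\langle\tau,u_t\rangle=0$. ∎

It remains to prove Proposition 4. We write $f_\lambda=P_\lambda f$, $\lambda=1,2,4,\dots$, for the inhomogeneous Littlewood–Paley decomposition in $x$.

## 5. Proposition 4 on the circle

Take $\ell_K=c_0/K$, with $c_0$ small. Write $q=u_x$ and $D=\nabla_x$. Then $q$ is bounded. By (9) and (14), a monomial with at most $j$ derivatives in total on its factors $q$ has $L^2$ norm $O(K^{j-1})$, for $1\le j\le5$. The equation reads
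$$X=JD^3q+r,$$
where each monomial in $r$ has at most one derivative on $q$.

### 5.1 A frame

Define skew-Hermitian endomorphisms
$$S=R(JD^2q,q),\qquad\Omega=R(X,q)-DS.$$
Explicitly,
$$\Omega=R(r,q)-R(JD^2q,Dq)-(\nabla_qR)(JD^2q,q).$$
Thus $\|\Omega\|_1\lesssim K$, and $\|D^j\Omega\|_2\lesssim K^{j+2}$ for $j\le2$. The connection $\widetilde\nabla_t=\nabla_t+S$ satisfies $[\widetilde\nabla_t,D]=\Omega$.

On $I\times\mathbb R$, choose a unitary frame $\tilde{\mathbf e}$ with $D\tilde{\mathbf e}=0$ everywhere and $\widetilde\nabla_t\tilde{\mathbf e}=0$ at $x=0$. Since $D\widetilde\nabla_t\tilde{\mathbf e}=-\Omega\tilde{\mathbf e}$, we have $|\widetilde\nabla_t\tilde{\mathbf e}|\lesssim K$ for $0\le x\le2\pi$. Define the holonomy by $\tilde{\mathbf e}(t,x+2\pi)=\tilde{\mathbf e}(t,x)U(t)$. It follows that $|U'|\lesssim K$.

If $c_0$ is small, the spectra of $U(t)$, $t\in I$, avoid a common arc whose length depends only on $\dim N$. Taking a logarithm with its cut through that arc gives $U=e^{-2\pi a(t)}$, where $a$ is skew-Hermitian and
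$$|a|\lesssim1,\qquad|a'|\lesssim K.$$
The frame $\mathbf e=\tilde{\mathbf e}\,e^{xa}$ is periodic. In this frame,
$$J=i,\qquad D=\partial_x+a(t),\qquad\widetilde\nabla_t=\partial_t+b,\qquad|b|\lesssim K.$$
From $\partial_xb=a'+[b,a]-\Omega$ we get $\|b\|_{H^j}\lesssim K^{j+1}$ for $j\le3$. The identity $\nabla_tq=DX$ now becomes
$$(\partial_t-iD^4)q=f:=Dr+Sq-bq,\qquad\|f\|_{H^j}\lesssim K^{j+1}\quad(0\le j\le3).\tag{16}$$
Note that $D$ commutes with $P_\lambda$.

### 5.2 A space-time estimate

Put $\|v\|_*=K^{1/4}\|v\|_{L^4(I\times\mathbb T)}$, so that $\|v\|_*\lesssim\|v\|_{L^\infty_tL^4_x}$. Set
$$\kappa_\lambda=(K/\lambda)^{1/4}\quad(\lambda\le K),\qquad\kappa_\lambda=(K/\lambda)^4\quad(\lambda>K).$$
We will repeatedly use
$$\sum_\lambda\lambda^\theta\kappa_\lambda\lesssim K^\theta,\qquad\sum_\lambda\lambda^{2\theta}\kappa_\lambda^2\lesssim K^{2\theta}\qquad(\tfrac14<\theta<4).$$

**Lemma 5.** $\|q_\lambda\|_*+\|q_\lambda\|_{L^\infty L^2}\lesssim\lambda^{-1}\kappa_\lambda$.

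*Proof.* For a constant bounded skew-Hermitian matrix $a_0$, we claim that
$$\|e^{it(\partial_x+a_0)^4}\psi_\lambda\|_{L^4([0,\lambda^{-2}]\times\mathbb T)}\lesssim\lambda^{-1/2}\|\psi_\lambda\|_2.\tag{17}$$
For bounded $\lambda$ this is Bernstein's inequality. Otherwise, diagonalize $a_0$ and treat positive and negative frequencies separately. For an eigenvalue $i\theta$, the $n$th Fourier coefficient of the square of the solution is
$$\sum_k\hat\psi_\lambda(k)\hat\psi_\lambda(n-k)e^{ith(k)},\qquad h(k)=(k+\theta)^4+(n-k+\theta)^4.$$
The function $h$ is symmetric about $n/2$, and $h''\gtrsim\lambda^2$ on the relevant range. So the values $h(k)$, $k\ge n/2$, are separated by $c\lambda^2$. Almost orthogonality on $[0,\lambda^{-2}]$, followed by summation in $n$, proves (17).

By (14) and (16),
$$\|q_\lambda\|_2\lesssim d_\lambda:=\lambda^{-1}\min(1,(K/\lambda)^4),\qquad\|f_\lambda\|_2\lesssim K\min(1,(K/\lambda)^3).$$
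Divide $I$ into $O(\lambda\max(1,\lambda/K))$ intervals of length at most $l=(\lambda\max(\lambda,K))^{-1}$, and freeze $a$ on each. The freezing error has $L^1L^2$ norm $O(Kl^2\lambda^3d_\lambda)=O(d_\lambda)$. The $L^1L^2$ norm of $f_\lambda$ is also $O(d_\lambda)$. By (17) and Duhamel's formula, $q_\lambda$ has $L^4$ norm $O(\lambda^{-1/2}d_\lambda)$ on each interval. Summing fourth powers gives the lemma. ∎

Let $g$ be a product of components of $q$ and $\bar q$ with a frame component of a tensor $c(u)$. The components of $c(u)$ are bounded in $H^2\subset H^{3/2,4}$. The fractional Leibniz rule gives $\|g\|_{H^{3/2,4}}\lesssim1+\|q\|_{H^{3/2,4}}$. Also $|\partial_tg|\lesssim|DX|+|X|+|S|+|b|$. Lemma 5 therefore implies
$$\|g\|_\infty\lesssim1,\qquad\|P_{\ge\nu}g\|_*\lesssim K^{1/2}\nu^{-3/2}\quad(\nu\ge1),\qquad\|\partial_tg\|_*\lesssim K^3.\tag{18}$$

### 5.3 The energy increment

We must show that $|\int_I\mathcal T(X,X,X)\,dt|\lesssim K^7$. We have $\|D^jX\|_2\lesssim K^{j+2}$ for $j\le2$, and $\|D^jX\|_\infty\lesssim K^{j+5/2}$ for $j\le1$. The same bounds hold for $r$ with an extra factor $K^{-2}$.

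Terms of (8) with $|j|\le1$ are $O(K^8)$ at each time: use $\|p\|_1\lesssim1$ if $|j|=0$, and $\|p\|_2\lesssim1$ if $|j|=1$. In the other terms, replacing $X$ by $JD^3q$ causes an error $O(K^{15/2})$ at each time. If $p=c*Dq$, write $p=D(c*q)-Dc*q$ and integrate by parts. It remains to bound
$$\int_I\int_{\mathbb T}g\,w_1w_2w_3,$$
where $g$ satisfies (18), each $w_i$ is a component of $D^{k_i}q$ or its conjugate, $k_i\ge3$, and $\sum k_i\le12$.

Let $v_i=P_{\lambda_i}w_i$, labelled so that $\lambda=\lambda_1\ge\lambda_2\ge\lambda_3=\mu$. Then $\prod\lambda_i^{k_i}\le\lambda^6\lambda_2^3\mu^3$. Hölder's inequality for four factors in the norm $\|\cdot\|_*$ carries a factor $K^{-1}$. Fix a small constant $\delta>0$.

*Case 1: $\lambda\gg\lambda_2$.* Only frequencies $\gtrsim\lambda$ of $g$ contribute. The total is bounded by
$$K^{-1/2}\sum\lambda^{7/2}\kappa_\lambda\cdot\lambda_2^2\kappa_{\lambda_2}\cdot\mu^2\kappa_\mu\lesssim K^7.$$

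*Case 2: $\lambda\sim\lambda_2$, and either $g$ has frequency $\gtrsim\delta\mu$ or $\mu\lesssim\delta^{-1}$.* The total is bounded by
$$K^{-1/2}\sum\lambda^7\kappa_\lambda^2\cdot\mu^{1/2}\kappa_\mu\lesssim K^7.$$

*Case 3: $\lambda\sim\lambda_2$, $\mu\gg\delta^{-1}$, and $g$ is replaced by $g_0=P_{\le\delta\mu}g$.* By (16), Lemma 5 and Bernstein's inequality, there are signs $\epsilon_i$ such that
$$\|(\partial_t-i\epsilon_i\partial_x^4)v_i\|_*\lesssim(\lambda^3+K^3)\lambda_i^{k_i-1}\kappa_{\lambda_i}.\tag{19}$$
Put $\Phi=\sum\epsilon_i\xi_i^4$ and $\sigma=\sum\xi_i$. We claim that
$$|\Phi|\gtrsim\lambda^3\mu\qquad\text{when }|\xi_i|\sim\lambda_i\text{ and }|\sigma|\lesssim\delta\mu.$$
This is clear if all signs agree. Otherwise let $\xi,\zeta$ be the two frequencies whose signs $\epsilon_i$ agree. When $\sigma=0$,
$$|\Phi|=|\xi\zeta|(4\xi^2+6\xi\zeta+4\zeta^2)\gtrsim\lambda^3\mu.$$
Allowing $|\sigma|\lesssim\delta\mu$ changes $\Phi$ by $O(\delta\lambda^3\mu)$, which proves the claim. The same calculation gives $|\Phi|\gtrsim\lambda^4$ if $\epsilon_1=\epsilon_2$.

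Use the variables $(\xi_1/\lambda,\xi_3/\mu,\sigma/\mu)$. In them, $\Phi/(\lambda^3\mu)$ is a polynomial with bounded coefficients if $\epsilon_1=-\epsilon_2$, and $\Phi/\lambda^4$ is one if $\epsilon_1=\epsilon_2$. Let $\chi$ be a smooth cutoff to the region above, adapted to these variables. Then the inverse Fourier transform of $\chi/\Phi$ has $L^1(\mathbb R^3)$ norm $O(\lambda^{-3}\mu^{-1})$. So the form
$$\mathcal B=2\pi\sum_{\xi\in\mathbb Z^3}\frac{\chi(\xi)}{i\Phi(\xi)}\,\hat g_0(-\sigma)\prod_{i=1}^3\hat v_i(\xi_i)$$
satisfies Hölder's inequality with constant $O(\lambda^{-3}\mu^{-1})$.

The derivative $\mathcal B'$ equals $\int g_0v_1v_2v_3$ plus four terms. Each of these is $\mathcal B$ with one argument replaced, either by $\partial_tg_0$ or by the expression in (19). By (18), (19) and Lemma 5, their time integrals sum to at most a constant times
$$K^{-1}\sum(\lambda^3+K^3)\lambda^4\kappa_\lambda^2\cdot\mu\kappa_\mu\lesssim K^7.$$
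For the endpoint values of $\mathcal B$, put $v_1,v_2$ in $L^2$ and $g_0,v_3$ in $L^\infty$. Their sum is bounded by
$$\sum\lambda^4\kappa_\lambda^2\cdot\mu^{3/2}\kappa_\mu\lesssim K^{11/2}.$$
This proves Proposition 4 on $\mathbb T$. ∎

## 6. Proposition 4 on $\mathbb R^m$, $m\le3$

Set
$$\rho=K^{1/24},\qquad\ell_K=\rho^{-5},\qquad\eta=\tfrac1{192},\qquad s_1=2+2\eta,$$
so that $K^{2\eta}=\rho^{1/4}$. The rescaled map $\tilde u(t,x)=u(t_1+\rho^{-4}t,x/\rho)$ solves (1) with $\tilde\alpha=\rho^{-2}\alpha$, on an interval $[0,T_1]$ with $T_1\le\rho^{-1}$. All space-time norms below are over this interval. Let $\omega$ be the Fourier multiplier $|\xi|^4+\tilde\alpha|\xi|^2$.

We will write $\tilde u$ as a small perturbation of a static background. The background contributes large coefficients, but they cost only $e^{C\sqrt{\log\rho}}$, while the perturbation is small by a power of $\rho$.

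### 6.1 Linear estimates

Write $L_j^{p,q}=L^p_{x_j}L^q_{t,x'}$, where $x'$ denotes the other spatial coordinates. Define
$$\mathcal M=\bigcap_jL_j^{2,\infty},\qquad\mathcal L=\sum_jL_j^{\infty,2},\qquad\mathcal Y=\bigcap_jL_j^{1,2}.$$
These norms are monotone in $|f|$ and invariant under spatial translations. Hölder's inequality gives
$$\|fg\|_{L^2_{t,x}}\le\|f\|_{\mathcal M}\|g\|_{\mathcal L},\qquad\|fgh\|_{\mathcal Y}\le\|f\|_{\mathcal M}\|g\|_{\mathcal M}\|h\|_{\mathcal L}.\tag{20}$$
Bernstein's inequality gives $\|f_\lambda\|_\infty\lesssim\lambda^{1/2}\|f_\lambda\|_{\mathcal M}$ and, for time-independent $f$,
$$\|f_\lambda\|_{\mathcal M}+\|f_\lambda\|_{\mathcal L}\lesssim\lambda\|f_\lambda\|_2.\tag{21}$$
Put
$$[v]_\lambda=\|v\|_{L^\infty L^2}+\lambda^{3/2}\|v\|_{\mathcal L}+\lambda^{-1-\eta}\|v\|_{\mathcal M},$$
$$\|v\|_{S^s}=\sup_\lambda\lambda^s[v_\lambda]_\lambda,\qquad\|f\|_{Y^s}=\sup_\lambda\lambda^{s-3/2}\|f_\lambda\|_{\mathcal Y}.$$

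For $\lambda\ge2$, $P_\lambda$ is a sum of $2m$ *sector multipliers* $P$. These have symbols $\chi(\xi/\lambda)$, with $\chi\in C_c^\infty(\{\pm\xi_j>0\})$. By symmetry we discuss only $\xi_1>0$.

**Lemma 6.** If $(\partial_t-i\omega)v=P(f+g)$ and $v(0)=P\psi$, then
$$[v]_\lambda+\lambda^{3/2}\|v\|_{L_1^{\infty,2}}\lesssim\|\psi\|_2+\lambda^{-3/2}\|f\|_{L_1^{1,2}}+\|g\|_{L^1L^2}.\tag{22}$$
If $\psi=0$ and $g=0$, then
$$\|v(x_1)\|_{L^2_{t,x'}}\lesssim\lambda^{-3}\int\big(\mathbf 1_{y>x_1}+\langle\lambda(x_1-y)\rangle^{-2}\big)\|f(y)\|_{L^2_{t,x'}}\,dy.\tag{23}$$
Estimate (22) also holds for $P=P_1$ and $\lambda=1$.

*Proof.* For $P_1$, the right side of (22) bounds $\|v\|_{L^\infty L^2}+\|v_t\|_{L^1L^2}$, and (21) gives the claim.

In a sector, $\partial_{\xi_1}\omega\sim\lambda^3$. Plancherel's theorem in $(t,x')$ gives
$$\|e^{it\omega}P\psi\|_{L_1^{\infty,2}}\lesssim\lambda^{-3/2}\|\psi\|_2.\tag{24}$$
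For $|t|\le1$, stationary phase bounds the kernel of $e^{it\omega}PP^*$ by $C\lambda^m\langle\lambda x\rangle^{-m/2}$. The kernel decays rapidly for $|x|\gg\lambda^3$. As $m\le3$, its $L_j^{1,\infty}$ norms are $O(\lambda^2)$. The $TT^*$ argument gives
$$\|e^{it\omega}P\psi\|_{\mathcal M}\lesssim\lambda\|\psi\|_2.\tag{25}$$
This handles $\psi$, and also $g$ by Minkowski's inequality.

Now let $\psi=0$ and $g=0$. Extend $f$ by zero in time, scale to $\lambda=1$, and take the Fourier transform in $(t,x')$. The Duhamel operator becomes convolution in $x_1$, with multiplier a constant times $\chi/(\sigma-\omega-i0)$.

Suppose $\sigma-\omega$ has a zero $\xi_1^*$ near the support of $\chi$. The zero is simple, so the multiplier is a uniformly smooth bump times $(\xi_1-\xi_1^*+i0)^{-1}$. The inverse transform of the latter is a constant times $e^{ix_1\xi_1^*}\mathbf 1_{x_1<0}$. If there is no such zero, the multiplier is itself a uniformly smooth bump. In both cases the kernel is $O(\mathbf 1_{x_1<0}+\langle x_1\rangle^{-2})$. This proves (23), and hence the $L_1^{\infty,2}$ bound. The $L^\infty L^2$ bound is the dual of (24).

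For the $\mathcal M$ bound, write $v=e^{it\omega}\Psi(t)$ and divide $[0,T_1]$ into $2^n$ equal intervals $I_k$. By Minkowski's inequality, $\sum_k\|\mathbf 1_{I_k}f\|_{L_1^{1,2}}^2\le\|f\|_{L_1^{1,2}}^2$. By the dual of (24), and by Bernstein's inequality, the increments of $\Psi$ over the $I_k$ have $\ell^2L^2$ norm at most
$$C\min(\lambda^{-3/2},2^{-n/2}\lambda^{1/2})\|f\|_{L_1^{1,2}}.$$
Let $\Psi_n$ be the step function that takes the left endpoint value of $\Psi$ on each $I_k$. The nonzero values of $\Psi_n-\Psi_{n-1}$ are increments over distinct intervals $I_k$. For pieces with disjoint time supports, the squared $\mathcal M$ norm is subadditive. Apply (25) to each piece and sum in $n$. This gives $\|v\|_{\mathcal M}\lesssim\lambda^{-1/2}\log(2\lambda)\|f\|_{L_1^{1,2}}$, which suffices. ∎

The next lemma allows large coefficients. Its hypothesis is an integrability condition of Mizohata type.

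**Lemma 7.** Let $\mathcal A=\sum_{k\le3}A_k(x)\partial^k$ have real-linear matrix coefficients, with $\|\partial^lA_k\|_{L_j^{1,\infty}}\le\Lambda$ for all $j$ and all $l\le10$, where $\Lambda\ge1$. There is a constant $C$ with the following property. If $T_1\le e^{-C\Lambda}$, $2\le s\le6$, and $z\in C^1_tH^\infty_x$ solves $(\partial_t-i\omega)z=\mathcal Az+f+g$, then
$$\|z\|_{S^s}\le e^{C\Lambda}\mathcal D,\qquad\mathcal D=\|z(0)\|_{H^s}+\|f\|_{Y^s}+\|g\|_{L^1H^s}.$$

*Proof.* Applying (20) with two factors $|A|^{1/2}$ gives $\|Av\|_{\mathcal Y}\lesssim\max_j\|A\|_{L_j^{1,\infty}}\|v\|_{\mathcal L}$. For a sector multiplier $P$ at frequency $\lambda$, it follows that
$$P\mathcal Az=A_3\partial^3Pz+\mathcal E,\qquad\lambda^{s-3/2}\|\mathcal E\|_{\mathcal Y}\lesssim\Lambda\lambda^{-1}\|z\|_{S^s}.$$
Indeed, for inputs $z_\mu$ with $\mu\sim\lambda$, the commutator $[P,A_3]$ and the lower-order terms each gain $\lambda^{-1}$. For the other inputs, the coefficient has frequency $\gtrsim\max(\lambda,\mu)$, and its smoothness gains $\max(\lambda,\mu)^{-10}$.

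Set
$$h(x_1)=\lambda^{s-3/2}\|\partial^3Pz(x_1)\|_{L^2_{t,x'}},\qquad a(x_1)=\sup_{x'}|A_3|.$$
Then $h$ is bounded, and $\|a\|_1+\|a\|_\infty\lesssim\Lambda$. Apply Lemma 6 with a slightly larger sector multiplier, using (23) for the term $A_3\partial^3Pz$:
$$h(x_1)\lesssim\mathcal D+\Lambda\lambda^{-1}\|z\|_{S^s}+\int_{x_1}^\infty ah+\Lambda\lambda^{-1}\sup h.$$
Gronwall's inequality in $x_1$ removes the integral at the cost of a factor $e^{C\Lambda}$. The last term can then be absorbed if $\lambda\ge\lambda_0=e^{C_1\Lambda}$, with $C_1$ large. Since $\lambda^{s-3/2}\|A_3\partial^3Pz\|_{L_1^{1,2}}\lesssim\Lambda\sup h$, estimate (22) gives
$$\lambda^s[z_\lambda]_\lambda\le e^{C\Lambda}\big(\mathcal D+\lambda^{-1}\|z\|_{S^s}\big)\qquad(\lambda\ge\lambda_0),$$
with $C$ independent of $C_1$.

For $\lambda<\lambda_0$, use (22) together with
$$\lambda^s\|P_\lambda\mathcal Az\|_{L^1L^2}\lesssim T_1\Lambda\lambda_0^9\|z\|_{S^s}.$$
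Choose $C_1$ large and then $T_1\le\lambda_0^{-10}$. All terms containing $\|z\|_{S^s}$ are absorbed. ∎

### 6.2 The background and the equation

By (14), the ordinary Sobolev norms satisfy $\|u(t_1)\|_{H^s}\lesssim K^{s-2}$ for $2\le s\le6$. Let $v=P_1\tilde u(0)$. Scaling gives
$$\|\tilde u(0)-v\|_{H^s}\lesssim\rho^{-1/2}K^{s-2},\qquad\|v\|_2\lesssim\rho^{3/2},\qquad\|\partial^kv\|_2\lesssim\rho^{-1/2}\quad(k\ge2).$$
In particular, $v$ is uniformly close to $N$. Let $u_*$ be its nearest-point projection to $N$. All derivatives of $v$ and $u_*$ are bounded uniformly in $K$.

In the original variables we have
$$\sum_\nu\nu\|P_\nu u(t_1)\|_2\lesssim1,\qquad\sum_{\nu\lesssim\rho}\nu^2\|P_\nu u(t_1)\|_2\lesssim\sqrt{\log\rho}.$$
Apply (21), rescale, and use $|u_*|\le2|v|$ and the chain rule. This gives
$$\|u_*\|_{\mathcal M}\lesssim\rho^{1/2},\qquad\|\partial^ku_*\|_{\mathcal M}\lesssim\rho^{-1/2}\sqrt{\log\rho}\quad(k\ge1).\tag{26}$$

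Put $z=\phi_{u_*}(\tilde u)$ for as long as this is defined. The usual Moser product and composition estimates give
$$\|z(0)\|_{H^s}\lesssim\rho^{-1/2}K^{s-2},\qquad\|G(u_*)\|_{H^6}\lesssim\rho^{-1/2}.\tag{27}$$
For the second bound, note that every term of $G(u_*)$ contains at least two derivatives of $v$ in total.

Expand $z_t=d\phi_{u_*}(JG(\tilde u))$ at $z=0$. Since $\nabla d\phi_y=0$ at $y$,
$$z_t=JG(u_*)+JH_{u_*}z+\mathcal R,$$
where $\mathcal R$ is at least quadratic in $z$ and its derivatives. By (10), $\mathcal R$ contains no fourth derivative of $z$. Its terms that contain no derivative of $u_*$ are those obtained when $u_*$ is constant. These are at least cubic, because the Christoffel symbols of the chart $\phi_y$ vanish at its center.

Choose a complex-linear bundle injection $\iota:TN\to N\times\mathbb C^{d'}$ with $\nabla\iota=0$ at $0\in N$. To obtain one, take a complex frame near $0$ whose covariant derivative vanishes at $0$, and adjoin other local trivializations cut off away from $0$. Identify $z$ with $\iota z$. Using a left inverse of $\iota$, the connection takes the form
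$$\nabla_j=\partial_j+\Gamma(u_*)\partial_ju_*,\qquad\Gamma(0)=0.$$
By (5), the equation becomes
$$(\partial_t-i\omega)z=\mathcal Az+\mathcal R+\iota JG(u_*),\tag{28}$$
where $\mathcal A$ has order at most three.

Each term in a coefficient of $\mathcal A$ contains either two differentiated factors $u_*$, or one such factor and a factor $O(|u_*|)$. The same holds for derivatives of the coefficients. By (26), Lemma 7 applies for large $K$, with
$$\Lambda=C\sqrt{\log\rho}.$$

The remainder $\mathcal R$ is a finite sum of terms
$$c(u_*,z)\prod_{i=1}^{r}\partial^{k_i}z\prod_{j=1}^{r'}\partial^{l_j}u_*,\tag{29}$$
with $c$ smooth and
$$r\ge2,\qquad r+r'\ge3,\qquad0\le k_i\le3,\qquad\textstyle\sum k_i\le4,\qquad l_j\ge1.$$

**Lemma 8.** Let $\delta=\rho^{-1/8}$ and $s_1\le s\le6$, and suppose $\|z\|_{S^{s_1}}\le\delta$. Then, for smooth $c$,
$$\|c(u_*,z)-c(u_*,0)\|_{S^s}\lesssim\|z\|_{S^s},\qquad\|\mathcal R\|_{Y^s}\lesssim\delta^2\|z\|_{S^s}.$$

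*Proof.* We have $\|z_\mu\|_{\mathcal M}\le\delta\mu^{-1-\eta}$ and $\|z_\mu\|_\infty\lesssim\delta\mu^{-1/2}$. Telescoping gives
$$c(u_*,z)-c(u_*,0)=\sum_\mu b_\mu z_\mu,\qquad b_\mu=\int_0^1\partial_zc(u_*,P_{<\mu}z+\theta z_\mu)\,d\theta,$$
with $\|\partial^kb_\mu\|_\infty\lesssim\mu^k$. Hence, in each of $L^\infty L^2$, $\mathcal L$ and $\mathcal M$,
$$\|P_\lambda(b_\mu z_\mu)\|\lesssim\min(1,(\mu/\lambda)^{10})\|z_\mu\|.$$
The three exponents $s$, $s+\frac32$ and $s-1-\eta$ in the definition of $S^s$ lie in $(0,10)$. Summing in $\mu$ proves the first claim.

In (29) we may therefore treat $c(u_*,z)-c(u_*,0)$ as one more undifferentiated factor $z$. So we may assume that $c$ depends only on $u_*$.

Decompose all factors dyadically. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the frequencies of the factors $z$, and let $\nu_j$ be those of the background factors, including $c$. The derivatives on the factors $z$ cost at most $\lambda_1^3\lambda_2$. Put the first factor $z$ in $\mathcal L$ and the second in $\mathcal M$. Put one further factor, either a $z$ or a derivative of $u_*$, in $\mathcal M$. Put the rest in $L^\infty$. By (20) and (26), the $\mathcal Y$ norm of the product is at most
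$$C\delta^2\|z\|_{S^s}\,\lambda_1^{3/2-s}\prod_{i\ge2}\lambda_i^{-\eta}\prod_j\nu_j^{-10}.$$
An output at frequency $\lambda$ requires $\lambda_1\gtrsim\lambda$ or some $\nu_j\gtrsim\lambda$. Summation proves the second claim. ∎

As long as $\|z\|_{S^{s_1}}\le\delta$, Lemmas 7 and 8 and (27) give
$$\|z\|_{S^s}\le e^{C\sqrt{\log\rho}}\big(\rho^{-1/2}K^{s-2}+\delta^2\|z\|_{S^s}\big).$$
For large $K$ it follows that
$$\|z\|_{S^s}\le\rho^{-2/5}K^{s-2}\qquad(s_1\le s\le6).\tag{30}$$
At $s=s_1$ the right side is $\rho^{-3/20}\le\delta/2$. Since $z$ is smooth in time with values in every $H^k$, its $S^{s_1}$ norm over $[0,t]$ is continuous in $t$. By (21) and (27), this norm is $O(\rho^{-1/4})$ at $t=0$. It also controls $\|z\|_\infty$, so $\tilde u$ stays inside the charts. By continuity, (30) holds on all of $[0,T_1]$.

The first part of Lemma 8 transfers (30) to $\tilde u-u_*$. By (21), $\|u_*\|_{S^s}\lesssim\rho^{3/2}$. Thus
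$$\|\tilde u\|_{S^s}\lesssim\rho^{3/2}K^{s-2}\qquad(s_1\le s\le6).\tag{31}$$

### 6.3 The energy increment

Let $p$ be a monomial in $\tilde u$ of positive degree and weight at most $w$. It is bounded pointwise by a sum of products $\prod|\partial^{k_i}\tilde u|$, with $k_i\ge1$ and $\sum k_i\le w$. Decompose dyadically, and use $\|\tilde u_\mu\|_\infty\lesssim1$ for all factors but the one of highest frequency. In either $\mathcal M$ or $\mathcal L$ this gives
$$\|p\|\lesssim\sum_\lambda\lambda^w\|\tilde u_\lambda\|.$$
Apply (31) with $s=w+1+2\eta$ and with $s=w-\frac32+2\eta$, respectively:
$$\|p\|_{\mathcal M}\lesssim\rho^2K^{w-1}\quad(1\le w\le4),\qquad\|p\|_{\mathcal L}\lesssim\rho^2K^{w-7/2}\quad(4\le w\le6).\tag{32}$$

Let $\tilde X=\tilde u_t$, a sum of monomials of weight at most 4. In (8), either some $j_i$ is zero or all three equal 1. In the latter case, integrate by parts once. Every term of $\mathcal T_{\tilde u}(\tilde X,\tilde X,\tilde X)$ then has the form
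$$\int p*\tilde X*\nabla^j\tilde X*\nabla^k\tilde X,\qquad j,k\le2,\quad1\le\operatorname{wt}p\le4-j-k.$$
By (20) and (32), its time integral is bounded by
$$\|p\|_{\mathcal M}\|\tilde X\|_{\mathcal M}\|\nabla^j\tilde X\|_{\mathcal L}\|\nabla^k\tilde X\|_{\mathcal L}\lesssim\rho^8K^{3-j-k}K^3K^{j+1/2}K^{k+1/2}=\rho^8K^7.$$
Undoing the scaling multiplies $F$ by $\rho^{12-m}$. Therefore
$$|F(t_2)-F(t_1)|\lesssim\rho^{19}K^7=\rho^{-5}K^8=\ell_KK^8.$$
This proves Proposition 4, and completes the proofs of Theorems B and C. ∎
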